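\documentclass[11pt]{article}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathsf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Asymptotic equivalence and efficient estimation for fractional Ornstein-Uhlenbeck processes with unknown volatility function}
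\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fractional Ornstein-Uhlenbeck process is sampled at high frequency. Its drift parameter $\theta$, its Hurst parameter $H\in(0,1)$ and its volatility function $\sigma$, H\"older continuous of order $\beta>1/2$, are all unknown. We prove that over a long horizon this experiment is globally asymptotically equivalent, in the sense of Le Cam, to three independent Gaussian observations: one of $\theta$, one of $H$, and a shift of $\log\sigma$ in white noise. Over a bounded horizon the last two describe all inference on $(H,\sigma)$. The theorem fails for $\beta=1/2$. It gives the optimal rates and the exact optimal variances for the integrated volatility, the drift and the Hurst parameter. When $H$ is known, the optimal variance for $\int\sigma^p$ is $\frac{p^2}{2}\int\sigma^{2p}$, whatever the value of $H$. An explicit estimator attains it even if the volatility is random and depends on the noise in an arbitrary way.
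\end{abstract}

\section{Introduction}

Let $B^H$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and let $X$ solve
\begin{equation}\label{model}
dX_t=-\theta X_t\,dt+\sigma_t\,dB^H_t .
\end{equation}
The process is recorded at the times $h,2h,\dots,nh=T$, and $h\to0$. We ask how accurately $\theta$, $H$ and the time-varying volatility can be recovered from these data.

Corcuera, Nualart and Woerner \cite{cnw} estimated the integrated volatility $\int|\sigma_t|^pdt$ by power variations, with a central limit theorem for $H\le3/4$; see also \cite{bcp}. Hu, Nualart and Zhou \cite{hnz} reached every $H$ by using differences of higher order. Their asymptotic variance depends on $H$ and on the order. For $p=2$, the best normalized value in their Table 1 is $2$ at $H=1/2$, and lies between $2.16$ and $2.73$ at the other tabulated values of $H$. Continuing \cite{hn}, they also estimated $\theta$ when $H$ is known and the volatility is a known constant. The rate of their drift estimators falls below $\sqrt T$ for $H\ge3/4$. These results compare particular estimators and leave open what the best possible accuracy is.

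Optimality is understood in the following neighboring situations. A recent survey of the fractional case is \cite{abp}.
\begin{description}
\item[(i)] \emph{Constant volatility.} The model is then parametric. Local asymptotic normality was proved for fractional Gaussian noise in \cite{bf}, for general stationary Gaussian arrays in \cite{cm}, and for the drift under continuous observation in \cite{lnt,ct}.
\item[(ii)] \emph{Brownian noise.} For $H=1/2$, efficiency bounds for volatility functionals and estimators that attain them are given in \cite{mz,cdg,jr}. Asymptotic equivalence with a white noise model is proved in \cite{gn}, and in \cite{re} for noisy observations.
\item[(iii)] \emph{Other dependent Gaussian data.} Asymptotic equivalence is known for stationary and locally stationary sequences whose spectral density is bounded and bounded away from zero \cite{gnz,bmr}, and for the mean function in a regression with fractional noise \cite{sh}.
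\end{description}
For \eqref{model} with $H\ne1/2$ and nonparametric volatility we know of no efficiency bound, and of no equivalence theorem. The increments are neither independent nor stationary, and their local spectral density has a zero or a pole.

Our main result, Theorem \ref{main}, identifies the whole statistical experiment. Write $\sigma_t=\sigma(t/T)$, where $\sigma$ is H\"older continuous of order $\beta>1/2$. If $T\to\infty$ and $nh^2\to0$, then observing the sample is asymptotically equivalent to observing
\begin{equation}\label{limit}
\begin{gathered}
N_\theta=\theta+\sqrt{\frac{2\theta}{T}}\,\zeta_1,\qquad
N_H=H+\frac{\zeta_2}{\sqrt{n\,\cI(H)}},\\
dZ_t=\Big(\log\sigma(t)+H\log h+\tfrac12\log v(H)\Big)dt+\frac{dW_t}{\sqrt{2n}},\qquad t\in[0,1].
\end{gathered}
\end{equation}
Here $\zeta_1,\zeta_2$ are standard normal, $W$ is a Brownian motion, and the three are independent. The functions $v$ and $\cI$ are defined in \eqref{vI}. If $T$ is fixed, the same holds for inference on $(H,\sigma)$ once $N_\theta$ is deleted. Hence every decision problem with bounded loss, parametric or not, can be solved in \eqref{limit}. The optimal rates and variances are as follows, with $\Psi=\int_0^1\sigma(t)^pdt$.
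\begin{center}
\begin{tabular}{l|c|c}
\hline
Quantity & Optimal rate & Optimal variance\\ \hline
$\Psi$, with $H$ known & $\sqrt n$ & $\frac{p^2}{2}\int_0^1\sigma^{2p}$\\
$\Psi$, with $H$ unknown & $\sqrt n/\log(1/h)$ & $p^2\Psi^2/\cI(H)$\\
$H$ & $\sqrt n$ & $1/\cI(H)$\\
$\theta$, when $T\to\infty$ & $\sqrt T$ & $2\theta$\\ \hline
\end{tabular}
\end{center}
In particular, the value $2$ in the table of \cite{hnz} is attainable for all $H$ and cannot be improved. Nothing special happens at $H=3/4$.

The equivalence concerns a volatility that is deterministic or independent of $B^H$. Over a long horizon the volatility varies on the scale $T$, as in the locally stationary framework of \cite{da}. For a bounded horizon and known $H$, Theorem \ref{block} removes the independence assumption: an explicit estimator attains the first line of the table with no restriction on the joint law of $\sigma$ and $B^H$.

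The proof rests on a commutator estimate. Whitening fractional Gaussian noise commutes with multiplication by a function, up to a Hilbert-Schmidt error controlled by the $H^{1/2}$ seminorm of that function. After whitening, $\sigma$ acts on the diagonal of the covariance matrix, while $H$ and $\theta$ act off the diagonal. The two effects are then separated by conditioning on the absolute values of the data. Section \ref{s.pre} collects the tools and Section \ref{s.main} proves the equivalence. Section \ref{s.vol} treats the integrated volatility, and Section \ref{s.drift} the drift and the Hurst parameter. The matrix estimates and the pilot estimators are in the Appendix.

\section{Preliminaries}\label{s.pre}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ uniform over the parameter set. The Hurst parameter always stays in a compact interval $\cH\subset(0,1)$.

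For $g\in L^1(-\pi,\pi)$, let $\TT(g)$ be the $n\times n$ matrix with entries $\frac1{2\pi}\int e^{-i(j-k)\lambda}g(\lambda)d\lambda$. For a sequence $w$, put $\hat w(\lambda)=\sum_kw_ke^{ik\lambda}$. The fractional Gaussian noise $\xi_i=B^H_i-B^H_{i-1}$ has autocovariance $\gamma(k)=\frac12(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H})$. The covariance matrix of $(\xi_1,\dots,\xi_n)$ is $\Gamma_H=\TT(f_H)$, where
\[
f_H(\lambda)=c_H(1-\cos\lambda)\sum_{j\in\ZZ}|\lambda+2\pi j|^{-1-2H},\qquad \int_{-\pi}^\pi f_H=2\pi .
\]
Factoring out $|\lambda|^{1-2H}$ shows that, for $0<|\lambda|\le\pi$ and $k=1,2$,
\begin{equation}\label{f}
f_H(\lambda)\asymp|\lambda|^{1-2H},\qquad|\partial_\lambda\log f_H|\lesssim|\lambda|^{-1},\qquad|\partial_H^k\log f_H|\lesssim(1+|\log|\lambda||)^k .
\end{equation}
Let $a_H=\partial_H\log f_H$, let $\bar a_H$ be its mean over $(-\pi,\pi)$, and set
\begin{equation}\label{vI}
v(H)=\exp\Big(\frac1{2\pi}\int_{-\pi}^\pi\log f_H\Big),\qquad\cI(H)=\frac1{4\pi}\int_{-\pi}^\pi(a_H-\bar a_H)^2 .
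\end{equation}
The function $\cI$ is continuous, and it is positive because $a_H$ is unbounded.

Let $w\in\RR^n$, and extend it in any way to a summable sequence on $\ZZ$. Parseval's identity and the Cauchy-Schwarz inequality give
\begin{equation}\label{inv}
w^\top\Gamma_H^{-1}w=\sup_{\varphi\in\RR^n}\frac{(\varphi^\top w)^2}{\varphi^\top\Gamma_H\varphi}\le\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat w|^2}{f_H}.
\end{equation}
Taking the extension by zero, and splitting the integral at $|\lambda|=1/n$ for the last bound, we get
\begin{equation}\label{inv2}
\Gamma_H^{-1}\le\TT(1/f_H),\qquad\tr\Gamma_H^{-1}\lesssim n,\qquad\|\Gamma_H^{-1}\|\lesssim n^{(1-2H)^+}.
\end{equation}

Integrals of deterministic functions against $B^H$ are Wiener integrals, that is, $L^2$ limits of Riemann sums. They agree with Young integrals \cite{yo} whenever the latter exist.

\begin{lemma}\label{wiener}
Let $\beta>1/2$. For a function $\varphi$ on $(0,N]$, let $|\varphi|_i$ be the sum of its supremum norm and its $\beta$-H\"older seminorm on $(i-1,i]$. Then
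\[
\Big\|\int_0^N\varphi\,dB^H\Big\|_2^2\lesssim N^{(2H-1)^+}\sum_{i=1}^N|\varphi|_i^2 .
\]
\end{lemma}

\begin{proof}
The covariance matrix of $M$ consecutive $\xi_i$ has norm at most $\sum_{|k|<M}|\gamma(k)|\le2M^{(2H-1)^+}$. Write $\varphi=\sum_{l\ge0}\varphi_l$, where $\varphi_l$ is constant on the cells of mesh $2^{-l}$ and $|\varphi_l|\lesssim2^{-l\beta}|\varphi|_i$ on $(i-1,i]$. By self-similarity, the integral of $\varphi_l$ has variance
\[
\lesssim2^{-2lH}(2^lN)^{(2H-1)^+}2^{l(1-2\beta)}\sum_i|\varphi|_i^2\le2^{l(1-2\beta)}N^{(2H-1)^+}\sum_i|\varphi|_i^2 .
\]
The square roots of these bounds are summable in $l$.
\end{proof}

Let $d_{TV}$ denote the total variation distance.

\begin{lemma}\label{tv}
If $V_0\ge cI$ with $c>0$, then $d_{TV}(N(0,V_1),N(0,V_0))\le C\|V_1-V_0\|_F$. If $(x,r)$ is a centered Gaussian vector and $\Cov(x)\ge cI$, then $d_{TV}(x+r,x)\le C(\EE|r|^2)^{1/2}$. The constant $C$ depends only on $c$.
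\end{lemma}

\begin{proof}
We may assume that $V_0=I$ and $\Cov(x)=I$, and that the right-hand sides are small. If $\mu_j$ are the eigenvalues of $V_1-I$, the relative entropy is $\frac12\sum(\mu_j-\log(1+\mu_j))\le\frac12\sum\mu_j^2$. Pinsker's inequality gives the first claim. The second follows from $\|\EE\,xr^\top\|_F^2\le\EE|r|^2$ and $\|\EE\,rr^\top\|_F\le\EE|r|^2$.
\end{proof}

For experiments $\cE=(P_\vartheta)$ and $\cF=(Q_\vartheta)$ with a common parameter set, the deficiency is
\[
\delta(\cE,\cF)=\inf_{\mathsf K}\sup_\vartheta d_{TV}(\mathsf KP_\vartheta,Q_\vartheta),
\]
the infimum being over Markov kernels. Le Cam's distance is $\Delta(\cE,\cF)=\max\{\delta(\cE,\cF),\delta(\cF,\cE)\}$; see \cite{ly}. The next lemma passes from local to global statements without splitting the sample. It is a randomized form of Le Cam's discretization of pilot estimators.

\begin{lemma}\label{round}
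Let $s(\vartheta)\in\RR^k$, and let $S$ be an $\RR^k$-valued statistic in $\cE$. For $j\in\ZZ^k$ put $\mathcal U_j=\{\vartheta:|s(\vartheta)-j|_\infty\le1\}$. Then
\[
\delta(\cE,\cF)\le\sup_\vartheta\EE_\vartheta\big[1\wedge|S-s(\vartheta)|_1\big]+\sup_j\delta(\cE|_{\mathcal U_j},\cF|_{\mathcal U_j}).
\]
\end{lemma}

\begin{proof}
Let $\mathsf K_j$ be a nearly optimal kernel on $\mathcal U_j$, and let $V$ be uniform on $[0,1]^k$ and independent of the data. Apply $\mathsf K_J$ to the data, where $J=\lfloor S+V\rfloor$ coordinatewise. The index $J^*=\lfloor s(\vartheta)+V\rfloor$ is independent of the data, and $\vartheta\in\mathcal U_{J^*}$. Given the data, $J\ne J^*$ has probability at most $1\wedge|S-s(\vartheta)|_1$.
\end{proof}

Let $\Sigma(\beta,L)$ be the set of functions $\sigma:[0,1]\to[1/L,L]$ with $|\sigma(t)-\sigma(s)|\le L|t-s|^\beta$. We shall use two published theorems.

\begin{theorem}[de Jong \cite{dj}]\label{dejong}
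Let $\epsilon$ be a vector of independent symmetric signs. Let $A_n$ be symmetric matrices with zero diagonal, $\|A_n\|\to0$ and $\|A_n\|_F^2\to2$. Then $\frac12\epsilon^\top A_n\epsilon$ converges in law to $N(0,1)$.
\end{theorem}

\begin{theorem}[Grama and Nussbaum \cite{gn}]\label{grama}
Let $1/2<\beta\le1$ and $g\in\Sigma(\beta,L)$. Observing independent $N(0,g(i/n)^2)$ variables, $1\le i\le n$, is asymptotically equivalent to observing $dZ_t=\log g(t)dt+(2n)^{-1/2}dW_t$ on $[0,1]$.
\end{theorem}

\section{Asymptotic behavior of the experiment}\label{s.main}

Fix $\beta\in(1/2,1]$, $L>1$ and compact intervals $\Theta\subset\RR$ and $\cH\subset(0,1)$. Either interval may be a single point, in which case that parameter is known. For $\vartheta=(\theta,H,\sigma)\in\Theta\times\cH\times\Sigma(\beta,L)$, the solution of \eqref{model} with $X_0=0$ and $\sigma_t=\sigma(t/T)$ is
\[
X_t=\int_0^te^{-\theta(t-u)}\sigma(u/T)\,dB^H_u .
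\]
We consider two designs as $n\to\infty$, with $T=nh$.
\begin{description}
\item[(L)] Long horizon: $T\to\infty$, $nh^2\to0$ and $\Theta\subset(0,\infty)$.
\item[(B)] Bounded horizon: $T$ is fixed.
\end{description}
The sampling conditions imposed for the drift in \cite{hnz} all imply $nh^2\to0$. In both designs,
\begin{equation}\label{design}
e_n:=h+n^{-\beta}=o(n^{-1/2}),\qquad\log(1/h)=o(\sqrt n).
\end{equation}
Lemma \ref{wiener} and self-similarity give
\begin{equation}\label{mom}
\|X_t\|_2\lesssim1,\qquad\|X_t-X_s\|_2\lesssim|t-s|^H\quad\text{for }|t-s|\le1 .
\end{equation}

Let $\cE_n$ be the experiment of observing $(X_{ih})_{1\le i\le n}$. Let $\cG_n$ be the experiment \eqref{limit}. Let $\cF_n$ be obtained from $\cG_n$ by replacing $Z$ with the variables
\[
Y_i\sim N\big(0,\;v(H)h^{2H}\sigma(i/n)^2\big),\qquad1\le i\le n,
\]
which are independent of each other and of $(N_\theta,N_H)$. In design (B), $N_\theta$ is omitted from $\cF_n$ and $\cG_n$.

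\begin{theorem}\label{main}
In both designs, $\Delta(\cF_n,\cG_n)\to0$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] In design (L), $\Delta(\cE_n,\cF_n)\to0$.
\item[(ii)] In design (B), $\delta(\cE_n,\cF_n)\to0$. If $\Theta$ is a single point, then $\Delta(\cE_n,\cF_n)\to0$.
\end{enumerate}
\end{theorem}

Part (ii) says that the data can be transformed into $(Y,N_H)$ without knowing $\theta$, and that knowing $\theta$ would add nothing. We begin with the lemma that separates diagonal from off-diagonal information.

\begin{lemma}\label{sep}
Let $A_1,\dots,A_r$ be symmetric $n\times n$ matrices with zero diagonal such that $\|A_j\|\to0$ and $\frac12\tr(A_jA_l)\to\mathbf 1_{\{j=l\}}$. Let $D$ range over the diagonal matrices with $\|D-I\|\le\varepsilon_n\to0$, and let $u$ range over a bounded subset of $\RR^r$. Then the experiments
\[
P_{D,u}=N\Big(0,D\big(I+\textstyle\sum_ju_jA_j\big)D\Big)\qquad\text{and}\qquad N(0,D^2)\otimes N(u,I_r)
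\]
are asymptotically equivalent.
\end{lemma}

\begin{proof}
Fix an arbitrary sequence of parameters $(D,u)$, and let $x$ have law $P_{D,0}$.

\emph{Step 1: the likelihood ratio.} Put $z=D^{-1}x$ and $A=\sum u_jA_j$. Since $\tr A=0$, $\|A\|\to0$ and $\tr A^2=2|u|^2+o(1)$,
\[
\log\frac{dP_{D,u}}{dP_{D,0}}=\tfrac12z^\top\big(I-(I+A)^{-1}\big)z-\tfrac12\log\det(I+A)=\tfrac12z^\top Az-\tfrac12|u|^2+o_P(1).
\]
Define the statistics $S_j=\frac12x^\top A_jx$. The matrix $DA_jD-A_j$ has zero diagonal and Frobenius norm $O(\varepsilon_n)$. Therefore
\begin{equation}\label{lr}
\log\frac{dP_{D,u}}{dP_{D,0}}=u\cdot S-\tfrac12|u|^2+o_P(1).
\end{equation}

\emph{Step 2: a conditional limit theorem.} Let $y=(|x_i|)_i$ and $\tilde A_j=\diag(y)A_j\diag(y)$. Given $y$, the signs $\epsilon$ of $x$ are independent and symmetric, and $S_j=\frac12\epsilon^\top\tilde A_j\epsilon$. The variable
\[
\tr(\tilde A_j\tilde A_l)=\sum_{i,k}(A_j)_{ik}(A_l)_{ik}\,x_i^2x_k^2
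\]
has mean $\tr(A_jA_l)+o(1)$. Its variance is $O(\|A_j\|^2\|A_l\|_F^2)$, since only pairs with a common index are correlated. In the expansion of $\tr\tilde A_j^4$, the only indices that can coincide are opposite ones. Hence
\[
\EE\tr\tilde A_j^4=\tr(DA_jD)^4+O\Big(\sum_i\Big(\sum_k(A_j)_{ik}^2\Big)^2\Big)=O(\|A_j\|^2\|A_j\|_F^2)\to0 .
\]
By Theorem \ref{dejong} and the Cram\'er-Wold device, applied along almost surely convergent subsequences, the conditional law of $S$ given $y$ tends to $N(0,I_r)$ in probability.

\emph{Step 3: coupling.} For each $y$, couple the conditional law of $S$ with a vector $\zeta\sim N(0,I_r)$, optimally for the cost $1\wedge|S-\zeta|$. The coupling can be chosen measurably in $y$ \cite[Corollary 5.22]{vi}. This defines a kernel from $x$ to $\zeta$ that does not depend on $(D,u)$. Let $\bar P_{D,u}$ be the law of $(x,\zeta)$ when $x\sim P_{D,u}$. The experiments $(\bar P_{D,u})$ and $(P_{D,u})$ are equivalent. Under $\bar P_{D,0}$, the vector $\zeta$ is standard normal and independent of $y$, and $S-\zeta\to0$ in probability.

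Put $Q_{D,u}=e^{u\cdot\zeta-|u|^2/2}\bar P_{D,0}$. The densities of $\bar P_{D,u}$ and $Q_{D,u}$ with respect to $\bar P_{D,0}$ have mean one. Their ratio tends to one in probability by \eqref{lr}, and the second is uniformly integrable. Thus $d_{TV}(\bar P_{D,u},Q_{D,u})\to0$.

The density of $Q_{D,u}$ with respect to $\bar P_{I,0}$ is a function of $(y,\zeta)$, so this pair is sufficient. Its law is that of the absolute values of a $N(0,D^2)$ vector together with an independent $N(u,I_r)$ vector. That statistic is sufficient in the second experiment of the lemma.
\end{proof}

Given $K>0$, a sequence $\varepsilon_n\to0$ and a center $\vartheta_0=(\theta_0,H_0,\sigma_0)$ in the parameter set, let $\mathcal U_n(\vartheta_0)$ be the set of parameters with
\[
|H-H_0|\le K/\sqrt n,\qquad\|\sigma-\sigma_0\|_\infty\le\varepsilon_n,\qquad|\theta-\theta_0|\le K/\sqrt T .
\]
The last condition is dropped in design (B).

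\begin{proposition}\label{local}
Statements (i) and (ii) of Theorem \ref{main} hold for the experiments restricted to $\mathcal U_n(\vartheta_0)$, uniformly in $\vartheta_0$.
\end{proposition}

\begin{proof}
We argue along arbitrary sequences of centers $\vartheta_0$ and of points $\vartheta\in\mathcal U_n(\vartheta_0)$. All kernels will depend on the center only. The sign $\approx$ means that the difference tends to zero, in $\|\cdot\|_F$ for matrices and in $\EE|\cdot|^2$ for random vectors. Put
\[
\Gamma=\Gamma_{H_0},\quad a=a_{H_0},\quad D=\diag(\sigma(i/n)),\quad D_0=\diag(\sigma_0(i/n)),\quad M=\Gamma^{-1/2}D_0^{-1},
\]
and let $\rho=e^{-\theta h}$, $\rho_0=e^{-\theta_0h}$.

\emph{Step 1: the noise.} Let $U_i=h^{-H}(X_{ih}-\rho X_{(i-1)h})$. In terms of the fBm $\tilde B_t=h^{-H}B^H_{ht}$ and its increments $\xi_i$,
\[
U_i=\int_{i-1}^ie^{-\theta h(i-t)}\sigma(t/n)\,d\tilde B_t=\sigma(i/n)\xi_i+r_i .
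\]
Here $r_i$ is the integral of a function $\varphi$ with $|\varphi|_i\lesssim e_n$. Lemma \ref{wiener} gives
\[
\EE r_i^2\lesssim e_n^2,\qquad\|\Cov(D_0^{-1}r)\|\lesssim e_n^2\,n^{(2H-1)^+}.
\]
If $H_0\ge1/2$, then $\|\Gamma^{-1}\|\lesssim1$ and we use the first bound. If $H_0<1/2$, then $n^{(2H-1)^+}\lesssim1$ and we use the second bound with $\tr\Gamma^{-1}\lesssim n$. In both cases $\EE|Mr|^2\lesssim ne_n^2\to0$.

The vector $\eta=\Gamma^{-1/2}\xi$ has covariance $\Lambda=\Gamma^{-1/2}\Gamma_H\Gamma^{-1/2}$. By Lemma \ref{hurst}, $\Lambda\approx I+(H-H_0)\TT(a)$, with $\|\Lambda-I\|\to0$ and $\|\Lambda-I\|_F\lesssim1$. Thus, for a standard normal vector $z$,
\[
\eta=\Lambda^{1/2}z\approx\big(I+\tfrac12(H-H_0)\TT(a)\big)z .
\]
Fix $\beta'\in(1/2,\beta)$. By interpolation, $\sigma/\sigma_0-1\to0$ in $C^{\beta'}[0,1]$. Lemma \ref{comm}(b) then gives $\Gamma^{-1/2}D_0^{-1}D\Gamma^{1/2}\approx D_0^{-1}D$, so that $MU\approx D_0^{-1}D\eta$. Define
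\[
u_1=\sqrt{n\cI(H_0)}\,(H-H_0),\qquad A_1=\frac{\TT(a-\bar a)}{\sqrt{n\cI(H_0)}},\qquad\tilde D=h^{H-H_0}\sqrt{\frac{v(H)}{v(H_0)}}\,D_0^{-1}D .
\]
Since $\sqrt{v(H)/v(H_0)}=1+\frac12\bar a(H-H_0)+O(1/n)$, we obtain
\begin{equation}\label{x0}
x^0:=h^{H-H_0}MU\approx\tilde D\big(I+\tfrac12u_1A_1\big)z .
\end{equation}
By \eqref{design}, $\|\tilde D-I\|\to0$. The matrix $A_1$ has zero diagonal, and $\|A_1\|\to0$ by Lemma \ref{hurst}. Parseval's identity gives $\frac12\|A_1\|_F^2\to1$; the convergence is uniform because $\{a_H\}$ is compact in $L^2$.

\emph{Step 2: the drift in design (L).} The statistic
\[
x=h^{-H_0}M\,(X_{ih}-\rho_0X_{(i-1)h})_{1\le i\le n}
\]
is an invertible function of the data. Let $G_{ij}=\rho^{i-1-j}\mathbf 1_{\{j<i\}}$, define $G_0$ in the same way from $\rho_0$, and put $\tau=\rho-\rho_0$. Since $h^{-H}X_{(i-1)h}=(GU)_i$,
\[
x=(I+\tau MGM^{-1})x^0 .
\]
We have $|\tau|\lesssim\sqrt{h/n}$, $\|G\|\lesssim1/h$ and $\|G\|_F\lesssim\sqrt{n/h}$. By Lemma \ref{comm}(b) and (c),
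\[
MGM^{-1}=(D_0^{-1}+R_1)(G+R_2)(D_0+R_3),\qquad\|R_1\|_F+\|R_3\|_F\lesssim1,\quad\|R_2\|_F\lesssim1/h .
\]
The H\"older continuity of $\sigma_0$ gives
\[
\|D_0^{-1}GD_0-G\|_F^2\lesssim n\sum_{k\ge1}\rho^{2(k-1)}(k/n)^{2\beta}\lesssim(n/h)T^{-2\beta}.
\]
Hence $\|\tau MGM^{-1}-\tau G\|_F\lesssim T^{-1/2}+T^{-\beta}\to0$. The identity $G-G_0=\tau GG_0$ shows that $\tau G\approx\tau G_0$. Also $\tau=-(\theta-\theta_0)h(1+O(h))$. Therefore
\[
\tau MGM^{-1}\approx u_2Q,\qquad\text{where}\quad u_2=\sqrt{\frac T{2\theta_0}}\,(\theta-\theta_0),\quad Q=-\sqrt{\frac{2\theta_0h}n}\,G_0 .
\]
Because $T\to\infty$, we have $\|Q\|\to0$ and $\|Q\|_F\to1$. Combining this with \eqref{x0},
\begin{equation}\label{x}
x\approx\tilde D\big(I+\tfrac12u_1A_1+u_2Q\big)z .
\end{equation}

\emph{Step 3: conclusion in design (L).} Put $A_2=Q+Q^\top$. This matrix has zero diagonal, $\|A_2\|\to0$ and $\frac12\|A_2\|_F^2\to1$. If $\alpha_k$ are the Fourier coefficients of $a$, then for every $k_0$,
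\[
|\tr(A_1A_2)|\lesssim\sqrt h\sum_{k\ge1}|\alpha_k|\rho_0^{k-1}\lesssim\sqrt{hk_0}+\Big(\sum_{k>k_0}\alpha_k^2\Big)^{1/2}.
\]
So $\tr(A_1A_2)\to0$. By \eqref{x} and Lemma \ref{tv}, the law of $x$ is within $o(1)$ in total variation of $N(0,\tilde D(I+u_1A_1+u_2A_2)\tilde D)$. By Lemma \ref{sep}, the restriction of $\cE_n$ is asymptotically equivalent to $N(0,\tilde D^2)\otimes N(u,I_2)$.

In $\cF_n$, the variables $Y_i/(\sqrt{v(H_0)}\,h^{H_0}\sigma_0(i/n))$ have joint law $N(0,\tilde D^2)$. After centering and scaling at $\vartheta_0$, the pair $(N_H,N_\theta)$ has a law within $o(1)$ of $N(u,I_2)$. This proves (i).

In design (B) with $\theta$ known, we have $\tau=0$ and $x=x^0$. The same argument with $A_1$ alone proves the second claim of (ii).

\emph{Step 4: design (B) with unknown $\theta$.} Now let $x=h^{-H_0}M(X_{ih}-X_{(i-1)h})_i$. Then
\[
x=x^0+M\psi,\qquad\psi_i=h^{-H_0}(\rho-1)X_{(i-1)h}.
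\]
We show that $M\psi$ nearly lies in a known subspace of bounded dimension. Let $\psi^{(l)}$ be defined like $\psi$, with $X$ replaced by its piecewise linear interpolation on the grid $2^{-l}T\ZZ$. Put $w=\psi^{(l+1)}-\psi^{(l)}$ and extend it by zero. The difference of the two interpolations vanishes at $0$ and $T$. With $\omega=2^l/n$, the bounds \eqref{mom} give
\[
\EE|w|^2+\omega^{-2}\,\EE\sum_{i\in\ZZ}(w_{i+1}-w_i)^2\lesssim n^{2H_0-1}2^{-2lH}.
\]
If $H_0\le1/2$, then $\EE\,w^\top\Gamma^{-1}w\lesssim2^{-2lH}$ by \eqref{inv2}. If $H_0>1/2$, we use \eqref{inv} and $|\lambda|^{2H_0-1}\le\omega^{2H_0-1}(1+\lambda^2/\omega^2)$ to get $\EE\,w^\top\Gamma^{-1}w\lesssim2^{l(2H_0-1-2H)}$. Moreover $M=(D_0^{-1}+R_1)\Gamma^{-1/2}$ with $\|R_1\|_F\lesssim1$. Hence there is $c>0$ such that $\EE|Mw|^2\lesssim2^{-2cl}$ for all $l$, once $n$ is large.

Fix $\ell$. The vector $M\psi^{(\ell)}$ lies in a space of dimension at most $2^\ell+1$ that depends only on the center. Let $\Pi$ be the orthogonal projection onto this space. Summing over $l\ge\ell$ gives $\EE|(I-\Pi)M\psi|^2\lesssim2^{-2c\ell}$.

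Draw an independent standard normal vector $z'$ and set $x'=(I-\Pi)x+\Pi z'$. Let $V$ be the covariance of the right-hand side of \eqref{x0}. Since $\|V-I\|\to0$,
\[
\|(I-\Pi)V(I-\Pi)+\Pi-V\|_F\lesssim2^{\ell/2}\|V-I\|\to0 .
\]
By Lemma \ref{tv}, the law of $x'$ is within $C2^{-c\ell}+o(1)$ of $N(0,\tilde D(I+u_1A_1)\tilde D)$. Apply Lemma \ref{sep} as in Step 3, and then let $\ell\to\infty$. This proves the first claim of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $[0,1]$ into equal intervals $I_1,\dots,I_k$. We apply Lemma \ref{round} to
\[
s(\vartheta)=\Big(\frac{\sqrt nH}K,\ \frac{\sqrt T\theta}K,\ k^2\!\int_{I_1}\sigma^2,\ \dots,\ k^2\!\int_{I_k}\sigma^2\Big),
\]
omitting the second coordinate in design (B). Lemma \ref{pilot} provides an estimator $S$ of $s(\vartheta)$, both in $\cE_n$ and in $\cF_n$, such that
\[
\limsup_n\sup_\vartheta\EE_\vartheta\big[1\wedge|S-s(\vartheta)|_1\big]\le\epsilon(K).
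\]
Here $\epsilon(K)$ does not depend on $k$ and tends to $0$ as $K\to\infty$.

Two points of the same set $\mathcal U_j$ satisfy $|H-H'|\le2K/\sqrt n$ and $\|\sigma-\sigma'\|_\infty\lesssim k^{-\beta}$. In design (L) they also satisfy $|\theta-\theta'|\le2K/\sqrt T$. Proposition \ref{local} holds for every sequence $\varepsilon_n\to0$. So the local deficiencies that occur in (i) and (ii) vanish when $n\to\infty$ and then $k\to\infty$. Letting $K\to\infty$ proves (i) and (ii).

To compare $\cF_n$ and $\cG_n$, use Lemma \ref{round} with $s(\vartheta)=\sqrt nH/K$ and $S=\sqrt nN_H/K$. On a set $\mathcal U_j$ containing $H_0$, the function $g=h^{H-H_0}\sqrt{v(H)/v(H_0)}\,\sigma$ belongs to $\Sigma(\beta,2L)$ for large $n$. After a known rescaling of $Y$ and a known shift of $Z$, these are the two observations of Theorem \ref{grama}. We leave $N_H$ and $N_\theta$ unchanged and let $K\to\infty$.
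\end{proof}

\begin{remark}
The kernels do not depend on $\sigma$. The theorem therefore applies, by conditioning, to a stochastic volatility with paths in $\Sigma(\beta,L)$ that is independent of $B^H$. For known $H$ the variables $Y_i$ depend on $H$ only through a known factor. So every procedure for volatility inference under Brownian noise has a counterpart with the same asymptotic risk under fractional noise, and conversely.
\end{remark}

\begin{remark}
The theorem is false for $\beta=1/2$, by an example of the type found in \cite{bz}. Take $H=1/2$, $\theta=0$ and $T=1$. Compare $\sigma\equiv1$ with $\sigma(t)=1+cn^{-1/2}\operatorname{dist}(nt,\ZZ)$, which lies in $\Sigma(1/2,L)$ for small $c$. These two functions give the same law in $\cF_n$. In $\cE_n$ they give $n$ independent increments whose variances have ratio $1+\frac c2n^{-1/2}+O(1/n)$. The two laws then stay apart in total variation.
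\end{remark}

\section{Estimation of the integrated volatility}\label{s.vol}

Call $\vartheta$ an \emph{inner point} if $\sigma\in\Sigma(\beta,L')$ for some $L'<L$ and each of $\theta,H$ that is unknown lies in the interior of its interval. We say that a functional $\phi(\vartheta)$ has \emph{optimal rate $r_n$ and optimal variance $V(\vartheta)$} if the following two statements hold.
\begin{enumerate}
\item[(a)] There are estimators $\hat\phi_n$, possibly randomized, such that $r_n(\hat\phi_n-\phi(\vartheta))/\sqrt{V(\vartheta)}$ converges in law to $N(0,1)$, uniformly in $\vartheta$.
\item[(b)] Let $\ell(x)$ be a bounded, continuous, nondecreasing function of $|x|$. For all estimators $\hat\phi_n$ and every inner point $\vartheta$,
\[
\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}\sup_{\vartheta'}\EE_{\vartheta'}\ell\big(r_n(\hat\phi_n-\phi(\vartheta'))\big)\ge\EE\,\ell\big(\sqrt{V(\vartheta)}\,\zeta\big),\qquad\zeta\sim N(0,1),
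\]
where the supremum is over $|\theta'-\theta|+|H'-H|+\|\sigma'-\sigma\|_\infty\le\varepsilon$.
\end{enumerate}
By Theorem \ref{main}, it suffices to prove (a) and (b) in $\cF_n$. In design (B) we must prove (b) with $\theta$ held fixed, which our submodels do.

\begin{theorem}\label{iv}
Let $p>0$ and $\Psi=\int_0^1\sigma(t)^pdt$. In both designs the following hold.
\begin{enumerate}
\item[(i)] If $H$ is known, then $\Psi$ has optimal rate $\sqrt n$ and optimal variance $\frac{p^2}2\int_0^1\sigma^{2p}$.
\item[(ii)] If $H$ is unknown, then $\Psi$ has optimal rate $\sqrt n/\log(1/h)$ and optimal variance $p^2\Psi^2/\cI(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In $\cF_n$, the submodel $\sigma_u=\sigma\exp(u\sigma^p/\sqrt n)$ is locally asymptotically normal with information $2\int\sigma^{2p}$. Along it, $\sqrt n(\Psi(\sigma_u)-\Psi(\sigma))\to up\int\sigma^{2p}$. The local asymptotic minimax theorem \cite{ly} gives (b).

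For (a), put $\mu_m=\EE(\chi^2_m)^{p/2}$. Split the sample into blocks of length $m=\lceil\log n\rceil$, and set
\[
\hat\Psi(H)=\frac m{n\mu_m}\sum_{\text{blocks}}\Big(\sum_{i\in\text{block}}\frac{Y_i^2}{v(H)h^{2H}}\Big)^{p/2}.
\]
Freezing $\sigma$ on each block causes a relative error $O((m/n)^\beta)=o(n^{-1/2})$. The blocks are independent, and $(\chi^2_m)^{p/2}/\mu_m$ has variance $(1+o(1))p^2/(2m)$ and fourth central moment $O(m^{-2})$. Lyapunov's theorem gives (a).

(ii) Use $\hat\Psi(N_H)$, with $N_H$ truncated to a compact subinterval of $(0,1)$ that contains $\cH$ in its interior. Then
\[
\hat\Psi(N_H)/\Psi=1+p\log(1/h)(N_H-H)+o_P\big(n^{-1/2}\log(1/h)\big),
\]
which gives (a). For (b), take the submodel
\begin{equation}\label{sub}
H_u=H+u/\sqrt n,\qquad\sigma_u=h^{H-H_u}\sqrt{v(H)/v(H_u)}\;\sigma .
\end{equation}
It leaves the laws of $Y$ and $N_\theta$ unchanged, and it is locally asymptotically normal with information $\cI(H)$. Along it, $\sqrt n(\Psi(\sigma_u)-\Psi(\sigma))/\log(1/h)\to up\Psi$.
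\end{proof}

We now attain the bound in (i) with a nonrandomized estimator, in a larger model. Let $H$ be known, let $h=1/n$, and suppose that
\begin{equation}\label{gen}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dB^H_s,\qquad t\in[0,1].
\end{equation}
The paths of $\sigma$ are H\"older continuous of order $\beta>\max(1/2,1-H)$, and the last integral is a Young integral. The paths of $b$ are H\"older continuous of order $\alpha>\max(H-1/2,0)$. This covers $b=-\theta X$. Nothing is assumed about the joint law of $(b,\sigma,B^H)$.

Choose $m=m_n\to\infty$ with $\log m=o(\log n)$. For $0\le j<\lfloor n/m\rfloor$, let $y_j\in\RR^m$ be the $j$th block of the normalized increments $h^{-H}(X_{ih}-X_{(i-1)h})$. Let $\Gamma$ now be the $m\times m$ covariance matrix of fractional Gaussian noise, and define
\[
\hat\Psi_n=\frac m{n\mu_{m-1}}\sum_j\Big(y_j^\top\Gamma^{-1}y_j-\frac{(\mathbf 1^\top\Gamma^{-1}y_j)^2}{\mathbf 1^\top\Gamma^{-1}\mathbf 1}\Big)^{p/2}.
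\]
For $H=1/2$ this is a block estimator of the kind studied by Mykland and Zhang \cite{mz}.

\begin{theorem}\label{block}
For every $H\in(0,1)$ and $p\ge1$, we have the stable convergence
\[
\sqrt n\Big(\hat\Psi_n-\int_0^1|\sigma_s|^pds\Big)\xrightarrow{\ \mathcal L\ }\frac p{\sqrt2}\int_0^1|\sigma_s|^p\,dW_s,
\]
where $W$ is a Brownian motion independent of $(b,\sigma,B^H)$.
\end{theorem}

\begin{proof}
Let $P$ be an $(m-1)\times m$ matrix with $P\mathbf 1=0$ and $P\Gamma P^\top=I$. The quadratic form in the definition of $\hat\Psi_n$ equals $|Py_j|^2$. In particular $P^\top P\le\Gamma^{-1}$. Let $\xi^{(j)}$ be the $j$th block of normalized increments of $B^H$, and put $t_j=jm/n$. Each vector $z_j=P\xi^{(j)}$ is standard normal.

\emph{Step 1: freezing the coefficients.} The paths of $B^H$ are H\"older continuous of every order $H'<H$. For $H'$ close to $H$, Young's inequality \cite{yo} gives
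\[
y_j=\sigma_{t_j}\xi^{(j)}+h^{1-H}b_{t_j}\mathbf 1+r_j,\qquad|r_j|_\infty\le C(\omega)\,m\,\big(h^{\beta+H'-H}+h^{1-H+\alpha}\big).
\]
Both exponents exceed $1/2$. We also have $|\xi^{(j)}|_\infty\le C(\omega)h^{H'-H}$, $\|P\|\lesssim\sqrt m$ and $m=n^{o(1)}$. Taking $H'$ close enough to $H$, we find that $|Py_j|^p-|\sigma_{t_j}|^p|z_j|^p=o(n^{-1/2})$ almost surely, uniformly in $j$. The function $w=|\sigma|^p$ is $\beta$-H\"older, so its Riemann sum has error $O((m/n)^\beta)$. Hence
\[
\sqrt n\Big(\hat\Psi_n-\int_0^1w\Big)=\sum_jw(t_j)\eta_j+o(1),\qquad\eta_j=\frac m{\sqrt n}\Big(\frac{|z_j|^p}{\mu_{m-1}}-1\Big).
\]

\emph{Step 2: correlations between blocks.} Let $C_l=\EE z_0z_l^\top$, so that $\|C_l\|\le1$. We claim that
\begin{equation}\label{C}
\|C_1\|_F^2\lesssim\log m,\qquad\|C_l\|_F\lesssim l^{2H-4}\quad(l\ge2).
\end{equation}
For the first bound, work in dimension $2m$ with $d=\mathbf 1_{\{1,\dots,m\}}$. Up to sign, $C_1$ is the matrix of the bilinear form $\Gamma D-D\Gamma$ between two $\Gamma$-orthonormal systems, one supported in each block. Now use Lemma \ref{comm}(a), noting that $\sum_i(d_{i+k}-d_i)^2=2\min(k,m)$.

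For the second bound, sum by parts in both indices of $\gamma(lm+k-i)$ and use $P\mathbf 1=0$. This writes $C_l$ as a sum of fewer than $m^2$ terms $c_{ik}(P\mathbf 1_{[i,m]})(P\mathbf 1_{[k,m]})^\top$. Each $c_{ik}$ is a second difference of $\gamma$, so $|c_{ik}|\lesssim(lm)^{2H-4}$. By \eqref{inv},
\[
|P\mathbf 1_{[i,m]}|^2\lesssim\int_0^\pi\min(m,1/\lambda)^2\lambda^{2H-1}d\lambda\lesssim m^{2-2H}.
\]
This proves \eqref{C}.

\emph{Step 3: constant weights.} If $g$ is even and $\EE g(z_0)=0$, the Hermite expansion gives $|\EE g(z_0)g(z_l)|\le\|C_l\|^2\,\EE g(z_0)^2$. By \eqref{C}, for every set $J$ of blocks,
\begin{equation}\label{var}
\Var\sum_{j\in J}g(z_j)\lesssim\#J\;\EE g(z_0)^2 .
\end{equation}
Taylor's formula and the moments of the $\chi^2$ distribution give
\[
\frac{|z|^p}{\mu_{m-1}}-1=\frac p2\Big(\frac{|z|^2}{m-1}-1\Big)+g_m(z),
\]
where $g_m$ is even and centered and $\EE g_m(z_0)^2=O(m^{-2})$. For an interval $I\subset[0,1]$, put $\eta(I)=\sum_{t_j\in I}\eta_j$. By \eqref{var},
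\begin{equation}\label{eta}
\EE\,\eta(I)^2\lesssim\frac mn\,\#\{j:t_j\in I\},\qquad\eta(I)=\frac p{2\sqrt n}\sum_{t_j\in I}\big(|z_j|^2-m+1\big)+o_P(1).
\end{equation}
The last sum belongs to the second Wiener chaos of $B^H$. We have $\Cov(|z_0|^2,|z_l|^2)=2\|C_l\|_F^2$. So, by \eqref{C}, the covariance of the leading terms for intervals $I$ and $I'$ tends to $\frac{p^2}2|I\cap I'|$. The kernels of these terms have operator norm $\lesssim n^{-1/2}\sum_l\|C_l\|\to0$.

By the multidimensional fourth moment theorem \cite[Chapters 5 and 6]{np}, finitely many $\eta(I)$ converge to $\frac p{\sqrt2}\int_IdW$, jointly with any finite set of values of $B^H$, and $W$ is independent of $B^H$. This is stable convergence relative to $B^H$. As the $\eta_j$ are functions of $B^H$, conditioning extends it to the whole probability space.

\emph{Step 4: H\"older weights.} This step follows the idea of \cite{cnp}. Let $w^{(\ell)}$ be the step function that agrees with $w$ at the left endpoints of the dyadic intervals of level $\ell$. Step 3 gives the stable convergence of $\sum_jw^{(\ell)}(t_j)\eta_j$ to $\frac p{\sqrt2}\int w^{(\ell)}dW$. Pathwise,
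\[
\Big|\sum_j(w-w^{(\ell)})(t_j)\eta_j\Big|\le C(\omega)\sum_{l>\ell}2^{-l\beta}\sum_{I\text{ of level }l}|\eta(I)| .
\]
By \eqref{eta} and the Cauchy-Schwarz inequality, the double sum has expectation $\lesssim\sum_{l>\ell}2^{-l(\beta-1/2)}$, uniformly in $n$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

For $p=2$ and constant $\sigma$, the limiting variance is $2\sigma^4$ for every $H$. By Theorem \ref{iv}(i), the variance in Theorem \ref{block} cannot be lowered even in the submodel with deterministic volatility and known drift.

\section{Estimation of the drift and of the Hurst parameter}\label{s.drift}

We return to the experiment $\cE_n$ and keep the terminology of Section \ref{s.vol}.

\begin{theorem}\label{drift}
Let the volatility function be unknown.
\begin{enumerate}
\item[(i)] In design (L), an unknown $\theta$ has optimal rate $\sqrt T$ and optimal variance $2\theta$. This holds for every $H\in(0,1)$, whether or not $H$ is known.
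\item[(ii)] In both designs, an unknown $H$ has optimal rate $\sqrt n$ and optimal variance $1/\cI(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\cF_n$, the observations $N_\theta$ and $N_H$ satisfy (a) exactly. The submodel $\theta+u/\sqrt T$ changes only the law of $N_\theta$, and it is locally asymptotically normal with information $1/(2\theta)$. The submodel \eqref{sub} changes only the law of $N_H$, and its information is $\cI(H)$. The local asymptotic minimax theorem gives (b) in both cases. Theorem \ref{main} transfers (a) and (b) to $\cE_n$.
\end{proof}

\begin{remark}
The variance $2\theta$ is the bound for continuous observation with known $H$ and known constant volatility \cite{lnt,ct}. The variance $1/\cI(H)$ is the bound for fractional Gaussian noise with an unknown constant scale \cite{bf}. Thus an unknown volatility function has no asymptotic cost for either parameter.
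\end{remark}

\begin{remark}
For $H<1/2$, the least squares quantity studied in \cite{hnz} has an asymptotic variance smaller than $2\theta$. This does not conflict with Theorem \ref{drift}. It is well known that the divergence integral in its definition differs from the pathwise integral by a term involving $\theta$. That quantity is therefore not a function of the observations alone.
\end{remark}

\section{Appendix}

For an $n\times n$ matrix $E$, with $\Gamma=\TT(f)$ and $f=f_H$, put
\[
[\![E]\!]=\|\Gamma^{-1/2}E\Gamma^{-1/2}\|_F,\qquad\mathcal R(E)=\Gamma^{-1/2}E\Gamma^{1/2}-E .
\]
Thus $[\![E]\!]$ is the Hilbert-Schmidt norm of the bilinear form $E$ for the inner product $\Gamma$. Let $\lambda_j$ be the eigenvalues of $\Gamma$ and $t=\sqrt{\lambda_k/\lambda_j}$. In an eigenbasis, the $(j,k)$ entry of $\mathcal R(E)$ is $(t-1)E_{jk}$, and that of $\Gamma^{-1/2}(\Gamma E-E\Gamma)\Gamma^{-1/2}$ is $(t^{-1}-t)E_{jk}$. Since $|t-1|\le|t-t^{-1}|$,
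\begin{equation}\label{eig}
\|\mathcal R(E)\|_F\le[\![\Gamma E-E\Gamma]\!].
\end{equation}

\begin{lemma}\label{comm}
The following bounds hold uniformly in $n$ and $H\in\cH$.
\begin{enumerate}
\item[(a)] If $(d_i)_{i\in\ZZ}$ is real and finitely supported, and $D=\diag(d_1,\dots,d_n)$, then
\[
[\![\Gamma D-D\Gamma]\!]^2\lesssim\sum_{k\ge1}k^{-2}\sum_{i\in\ZZ}(d_{i+k}-d_i)^2 .
\]
\item[(b)] If $1/2<\beta'\le1$ and $D=\diag(g(i/n))$, then $\|\mathcal R(D)\|_F\lesssim\|g\|_{C^{\beta'}[0,1]}$.
\item[(c)] If $G_{ij}=\rho^{i-1-j}\mathbf 1_{\{j<i\}}$ with $0<\rho<1$, then $\|\mathcal R(G)\|_F\lesssim(1-\rho)^{-1}$.
\item[(d)] If $b$ is a fixed real even trigonometric polynomial, then $\|\Gamma^{-1/2}\TT(fb)\Gamma^{-1/2}-\TT(b)\|_F$ is bounded. The bound depends only on the degree and the size of the coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\varphi,\psi\in\RR^n$, with $f$ extended periodically,
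\[
\varphi^\top(\Gamma D-D\Gamma)\psi=\frac1{4\pi^2}\iint\overline{\hat\varphi(\lambda)}\;\hat d(\lambda-\mu)\big(f(\lambda)-f(\mu)\big)\hat\psi(\mu)\,d\lambda\,d\mu .
\]
The map $\varphi\mapsto\hat\varphi\sqrt f$ is an isometry from $(\RR^n,\Gamma)$ into $L^2(d\lambda/2\pi)$. Restricting a bilinear form to a subspace does not increase its Hilbert-Schmidt norm. Therefore
\[
[\![\Gamma D-D\Gamma]\!]^2\lesssim\int_{-\pi}^\pi|\hat d(\omega)|^2\kappa(\omega)\,d\omega,\qquad\kappa(\omega)=\int_{-\pi}^\pi\frac{(f(\lambda+\omega)-f(\lambda))^2}{f(\lambda+\omega)f(\lambda)}\,d\lambda .
\]
We claim that $\kappa(\omega)\lesssim|\omega|$. One of $f$, $1/f$ is bounded and the other is integrable, so $\kappa$ is bounded and we may assume $|\omega|\le\pi/4$.

For $|\lambda|\le2|\omega|$, bound the integrand by $f(\lambda+\omega)/f(\lambda)+f(\lambda)/f(\lambda+\omega)$. By \eqref{f} and scaling, this has integral $O(|\omega|)$, because $|1-2H|<1$. For $|\lambda|>2|\omega|$, the integrand is $O(\omega^2/\lambda^2)$ by \eqref{f}. This proves the claim. Now use $|\omega|\lesssim\sum_{k\ge1}k^{-2}|e^{ik\omega}-1|^2$ and Parseval's identity.

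(b) Extend $g$ to $\RR$ with support in $[-1,2]$ and comparable norm, and put $d_i=g(i/n)$. Then $\sum_i(d_{i+k}-d_i)^2\lesssim\|g\|_{C^{\beta'}}^2\,n\min\{1,(k/n)^{2\beta'}\}$. Since $\beta'>1/2$, the sum in (a) is $O(\|g\|_{C^{\beta'}}^2)$. Apply \eqref{eig}.

(c), (d) Let $b(\lambda)=\sum_{k\ge0}b_ke^{ik\lambda}$ have real summable coefficients, and put $Q=\TT(b)$. Then
\[
\TT(fb)=Q\Gamma+E,\qquad E_{jl}=\Cov\Big(\sum_{k\ge j}b_k\xi_{j-k},\ \xi_l\Big).
\]
Let $\mathsf J$ be the matrix that reverses the order of the coordinates. Every Toeplitz matrix $A$ satisfies $\mathsf JA^\top\mathsf J=A$. So we also have $\TT(fb)=\Gamma Q+\mathsf JE^\top\mathsf J$. By \eqref{eig},
\begin{equation}\label{toep}
\|\mathcal R(Q)\|_F\le2[\![E]\!],\qquad\|\Gamma^{-1/2}\TT(fb)\Gamma^{-1/2}-Q\|_F\le3[\![E]\!].
\end{equation}
A matrix with entries $w_j\Cov(\chi,\xi_l)$, where $\chi\in L^2(\Omega)$, has $[\![\cdot]\!]$-norm at most $|\Gamma^{-1/2}w|\,\|\chi\|_2$.

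For $b=e^{ik\lambda}$, the matrix $E$ is a sum of at most $k$ such matrices, with $w$ a coordinate vector and $\|\chi\|_2=1$. So $[\![E]\!]\lesssim k$ by \eqref{inv}. Part (d) follows from \eqref{toep} by linearity and transposition.

For $Q=G$ there is a single term, with $w_j=\rho^{j-1}$ and $\chi=\sum_{k\ge0}\rho^k\xi_{-k}$. Extend $w$ by the same formula to all $j\ge1$. By \eqref{inv} and \eqref{f},
\[
|\Gamma^{-1/2}w|^2\lesssim\int\frac{|\lambda|^{2H-1}d\lambda}{|1-\rho e^{i\lambda}|^2}\lesssim(1-\rho)^{2H-2},\qquad\|\chi\|_2^2\lesssim\int\frac{|\lambda|^{1-2H}d\lambda}{|1-\rho e^{i\lambda}|^2}\lesssim(1-\rho)^{-2H}.
\]
Together with \eqref{toep}, this proves (c).
\end{proof}

\begin{lemma}\label{hurst}
Let $\Gamma=\Gamma_{H_0}$ and $a=a_{H_0}$. Uniformly for $H_0,H\in\cH$ with $|H-H_0|\le K/\sqrt n$, we have $\|\TT(a)\|_F\lesssim\sqrt n$, $\|\TT(a)\|=o(\sqrt n)$ and
\[
\big\|\Gamma^{-1/2}\Gamma_H\Gamma^{-1/2}-I-(H-H_0)\TT(a)\big\|_F\to0 .
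\]
\end{lemma}

\begin{proof}
We have $\|\TT(g)\|_F\le\sqrt n\|g\|_{L^2}$ and $\|\TT(g)\|\le\|g\|_\infty$. The first two claims follow, the second by truncating $a$ at a large level.

Write $f=f_{H_0}$. We show that there is $r<\infty$, depending only on $\cH$, such that for real even $g$,
\begin{equation}\label{Lr}
[\![\TT(fg)]\!]^2\lesssim n\|g\|_{L^r}^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(f\,d\lambda/2\pi)$ onto the span of $e^{ik\lambda}$, $1\le k\le n$. The left-hand side of \eqref{Lr} is the squared Hilbert-Schmidt norm of $\Pi g\Pi$, which is at most that of $g\Pi$. By \eqref{inv2}, it is therefore bounded by
\[
\tr\big(\Gamma^{-1}\TT(fg^2)\big)\le\tr\big(\TT(1/f)\TT(fg^2)\big)=\frac n{2\pi}\int g^2f\,F_n(1/f),
\]
where $F_n$ denotes the Fej\'er mean. One of $f$, $1/f$ is bounded, and the other is bounded in $L^s$ for some $s>1$ depending only on $\cH$. Fej\'er means are contractions on $L^s$ and on $L^\infty$. H\"older's inequality gives \eqref{Lr} with $r=2s/(s-1)$.

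By Taylor's formula and \eqref{f},
\[
f_H=f\big(1+(H-H_0)a+(H-H_0)^2g\big),\qquad|g|\lesssim(1+|\log|\lambda||)^2|\lambda|^{-2|H-H_0|}.
\]
For large $n$ the function $g$ is bounded in $L^r$, so by \eqref{Lr} its contribution is $O(n^{-1/2})$. It remains to prove that
\[
\|\Gamma^{-1/2}\TT(fa)\Gamma^{-1/2}-\TT(a)\|_F=o(\sqrt n).
\]
The family $\{a_H\}$ is compact in $L^r$. Hence $\|a-F_ka\|_{L^r}\to0$ uniformly as $k\to\infty$. Apply Lemma \ref{comm}(d) to $F_ka$, and \eqref{Lr} to $a-F_ka$.
\end{proof}

\begin{lemma}\label{pilot}
Let $I\subset[0,1]$ be an interval. In each of $\cE_n$ and $\cF_n$ there are estimators $\tilde H$ and $\tilde V(I)$, and in design (L) an estimator $\tilde\theta$, such that uniformly over the parameter set
\[
\tilde H-H=O_P(n^{-1/2}),\qquad\tilde V(I)-\int_I\sigma^2=O_P\big(n^{-1/2}\log(1/h)\big),\qquad\tilde\theta-\theta=O_P(T^{-1/2}).
\]
\end{lemma}

\begin{proof}
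In $\cF_n$, let $\tilde\theta=N_\theta$, let $\tilde H$ be the projection of $N_H$ onto $\cH$, and put $\tilde V(I)=\sum_{i/n\in I}Y_i^2/(n\,v(\tilde H)h^{2\tilde H})$. The claims are immediate.

In $\cE_n$ we use second differences, as in \cite{hnz}. For $l=1,2$, write $\nabla_lX_t=X_{t+2lh}-2X_{t+lh}+X_t$. Lemma \ref{wiener} and \eqref{mom} give
\[
\|\nabla_lX_t-\sigma(t/T)\nabla_lB^H_t\|_2\lesssim h^He_n .
\]
The stationary Gaussian sequence $h^{-H}\nabla_lB^H_{ih}$ has variance $(4-4^H)l^{2H}$, and its covariance at lag $k$ is $O(k^{2H-4})$. By \eqref{design},
\[
V_l(I):=\frac1n\sum_{i/n\in I,\ i\le n-4}(\nabla_lX_{ih})^2=h^{2H}\Big((4-4^H)l^{2H}\int_I\sigma^2+O_P(n^{-1/2})\Big).
\]
Let $\tilde H$ be the projection onto $\cH$ of $\frac12\log_2\big(V_2([0,1])/V_1([0,1])\big)$, and put $\tilde V(I)=V_1(I)/\big((4-4^{\tilde H})h^{2\tilde H}\big)$. These estimators have the stated rates.

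In design (L), let $\bar X_t=\int_{-\infty}^te^{-\theta(t-u)}dB^H_u$. Applying Lemma \ref{wiener} on successive unit intervals gives
\[
\|X_t-\sigma(t/T)\bar X_t\|_2\lesssim T^{-\beta}+e^{-\theta t}.
\]
Put $q=h\lfloor1/h\rfloor$, which lies in $[1/2,1]$ for large $n$. By \cite{ckm}, the stationary process $\bar X_{t+q}-\bar X_t$ has spectral density
\[
\phi(\lambda)=c_H'\,\frac{|e^{iq\lambda}-1|^2\,|\lambda|^{1-2H}}{\theta^2+\lambda^2},\qquad\lambda\in\RR .
\]
Both $\phi$ and $\phi'$ are bounded in $L^1(\RR)$, so the covariance at lag $t$ is $O(1/(1+|t|))$. With $w(\theta,H)=\int\phi$, it follows that
\[
\bar V:=\frac1n\sum_{ih\le T-q}(X_{ih+q}-X_{ih})^2=w(\theta,H)\int_0^1\sigma^2+O_P(T^{-1/2}).
\]
The function $w$ is Lipschitz in $H$ and satisfies $\partial_\theta w\le-c<0$, uniformly in $q$ and over the parameter set. Let $\tilde\theta$ minimize $|\bar V-w(\cdot,\tilde H)\tilde V([0,1])|$ over $\Theta$. Since $n^{-1/2}\log(1/h)=o(T^{-1/2})$, we conclude that $\tilde\theta-\theta=O_P(T^{-1/2})$.
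\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{abp} P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou. Statistical inference for fractional diffusions. arXiv:2604.03722, 2026.
\bibitem{bcp} O. E. Barndorff-Nielsen, J. M. Corcuera and M. Podolskij. Power variation for Gaussian processes with stationary increments. \emph{Stochastic Process. Appl.} 119 (2009), 1845--1865.
\bibitem{bf} A. Brouste and M. Fukasawa. Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. \emph{Ann. Statist.} 46 (2018), 2045--2061.
\bibitem{bz} L. D. Brown and C.-H. Zhang. Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. \emph{Ann. Statist.} 26 (1998), 279--287.
\bibitem{bmr} C. Butucea, A. Meister and A. Rohde. Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. Preprint, 2024.
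\bibitem{ckm} P. Cheridito, H. Kawaguchi and M. Maejima. Fractional Ornstein-Uhlenbeck processes. \emph{Electron. J. Probab.} 8 (2003), no. 3.
\bibitem{ct} K. Chiba and T. Takabatake. Asymptotically efficient estimation of ergodic rough fractional Ornstein-Uhlenbeck process under continuous observations. arXiv:2204.03271, 2022.
\bibitem{cm} C. H. Chong and F. Mies. Likelihood asymptotics of stationary Gaussian arrays. Preprint, 2025.
\bibitem{cdg} E. Cl\'ement, S. Delattre and A. Gloter. An infinite dimensional convolution theorem with applications to the efficient estimation of the integrated volatility. \emph{Stochastic Process. Appl.} 123 (2013), 2500--2521.
\bibitem{cnp} J. M. Corcuera, D. Nualart and M. Podolskij. Asymptotics of weighted random sums. \emph{Commun. Appl. Ind. Math.} 6 (2014).
\bibitem{cnw} J. M. Corcuera, D. Nualart and J. H. C. Woerner. Power variation of some integral fractional processes. \emph{Bernoulli} 12 (2006), 713--735.
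\bibitem{da} R. Dahlhaus. Fitting time series models to nonstationary processes. \emph{Ann. Statist.} 25 (1997), 1--37.
\bibitem{dj} P. de Jong. A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75 (1987), 261--277.
\bibitem{gnz} G. K. Golubev, M. Nussbaum and H. H. Zhou. Asymptotic equivalence of spectral density estimation and Gaussian white noise. \emph{Ann. Statist.} 38 (2010), 181--214.
\bibitem{gn} I. Grama and M. Nussbaum. Asymptotic equivalence for nonparametric generalized linear models. \emph{Probab. Theory Related Fields} 111 (1998), 167--214.
\bibitem{hn} Y. Hu and D. Nualart. Parameter estimation for fractional Ornstein-Uhlenbeck processes. \emph{Statist. Probab. Lett.} 80 (2010), 1030--1038.
\bibitem{hnz} Y. Hu, D. Nualart and H. Zhou. Parameter estimation for fractional Ornstein-Uhlenbeck processes of general Hurst parameter. \emph{Stat. Inference Stoch. Process.} 22 (2019), 111--142. arXiv:1703.09372.
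\bibitem{jr} J. Jacod and M. Rosenbaum. Quarticity and other functionals of volatility: efficient estimation. \emph{Ann. Statist.} 41 (2013), 1462--1484.
\bibitem{ly} L. Le Cam and G. L. Yang. \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer, 2000.
\bibitem{lnt} Y. Liu, E. Nualart and S. Tindel. LAN property for stochastic differential equations with additive fractional noise and continuous time observation. \emph{Stochastic Process. Appl.} 129 (2019), 2880--2902.
\bibitem{mz} P. A. Mykland and L. Zhang. Inference for continuous semimartingales observed at high frequency. \emph{Econometrica} 77 (2009), 1403--1445.
\bibitem{np} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{re} M. Rei\ss. Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} 39 (2011), 772--802.
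\bibitem{sh} J. Schmidt-Hieber. Asymptotic equivalence for regression under fractional noise. \emph{Ann. Statist.} 42 (2014), 2557--2585.
\bibitem{vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{yo} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.
\end{thebibliography}
\end{document}
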